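\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Cuno}{\mathcal C^1}

\title{\textbf{A Short Proof of the Invariant Manifold Theorem for Non-differentiable Operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martens and Palmisano proved an invariant manifold theorem for operators which become differentiable only when the target is given a weaker norm, and which need not have an attractor. We give a short proof that uses neither a graph transform nor an invariant plane field. Two of the original hypotheses, vertical expansion and dominating horizontal expansion, turn out to be superfluous, and the smallness conditions reduce to one explicit inequality.
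\end{abstract}

\section{Introduction}

A topological class of dynamical systems can often be described as the set of systems whose renormalizations never leave a given region. One then hopes to show that the class is a manifold by an invariant manifold theorem. In finite smoothness the classical theorem is unavailable, since renormalization loses derivatives. For unimodal maps this obstacle was overcome in \cite{Da,dFdMP}, with the help of a hyperbolic attractor made of analytic maps.

Martens and Palmisano \cite{MP} gave a theorem that requires no attractor, and applied it to Fibonacci Cherry maps. Their operator acts on a strip in $\R\times B_1$, where $B_1$ is a normed space, and it stretches the $\R$-direction across the strip. It is only \emph{jump-out differentiable}: its derivative exists in a weaker norm. Their main result is the Invariant Manifold Theorem of \cite[Section 2]{MP}. We prove it in the following stronger form, stated precisely in Theorem \ref{main}. The applications to Cherry maps are not revisited.

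\paragraph{Theorem A.} Let a topologically hyperbolic, jump-out differentiable operator satisfy the derivative bounds of \cite{MP} on a sufficiently low strip. Then the points whose orbits stay in the strip form a $\Cuno$ almost vertical graph. Neither vertical $\xi$-expansion nor $\eta$-dominating horizontal expansion is needed.

\bigskip

The proof in \cite{MP} builds a complete metric space of graphs and a contraction on it, and identifies the fixed point with the invariant set. It then builds a second complete metric space, of plane fields, and a second contraction. A last argument shows that the invariant plane field is tangent to the invariant graph.

We work with the invariant set itself. It meets each horizontal line by nested intervals, and it meets each almost horizontal curve at most once because such curves are stretched. Smoothness comes from a single observation, Lemma \ref{halving}: if the invariant set is affine up to a Lipschitz error $\epsilon$ near the image of a point, then it is affine up to $\epsilon/2$ near the point. By induction the error is arbitrarily small, and this gives the derivative together with its continuity. The error is measured relative to the width of the cone. That width cancels the singular factor in the derivative bounds, which is why the two extra hypotheses disappear.

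Most of the ingredients have classical models. Combining cones with a topological argument is an idea of Conley; see \cite{Mc,J,Z,Y}. The cone field, its invariance and the iteration of curves are taken from \cite{MP}. Deducing smoothness from the contraction of a defect of linearity goes back at least to the Lipschitz jets of \cite{HPS}, and the last step of \cite{MP} does this relative to the invariant plane field. The closest model for our Subsection \ref{diff} is \cite[Section 4.3.2]{BC}, where a Lipschitz invariant graph of a smooth map is trapped in exponentially thin cones. The contribution here is a form of this argument that needs no candidate tangent plane and works with two norms and degenerating cones. We use no result from these papers.

Two conventions are used in the proof of \cite{MP} without appearing in its statement: the operator is continuous in the strong norm, and almost horizontal curves lie over the base of the strip. We make both explicit. The Appendix shows that the original statement is false if either is omitted.

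\paragraph{Standing notation.} Throughout, $B_1\subset B_0$ are real normed spaces with $\|b\|_0\le\|b\|_1$ for $b\in B_1$. We put $X_i=\R\times B_i$, with norm $|(y,b)|_i=|y|+\|b\|_i$. Unless another space is named, open sets, limits and continuity refer to $B_1$ and $X_1$. A \emph{chord} of a set is a vector $q'-q$ with $q,q'$ in the set. An asymptotic estimate holds \emph{for chords at $p$} if it holds as both $q$ and $q'$ tend to $p$.

\section{Smooth invariant manifolds}

\subsection{Jump-out differentiability}

\begin{defin}
Let $O\subset X_1$ be open. A continuous map $F:O\to X_1$ is \emph{jump-out differentiable} if it is Fr\'echet differentiable as a map into $X_0$, and its derivatives extend to bounded operators $DF_p:X_0\to X_0$ which vary continuously with $p$ in the operator norm.
\end{defin}

Differentiability gives a remainder that is small compared with the strong norm of the increment. The next lemma replaces this by the weak norm.

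\begin{lem}\label{strict}
If $F$ is jump-out differentiable and $p\in O$, then
$$|F(q')-F(q)-DF_p(q'-q)|_0=o(|q'-q|_0)\qquad\text{as }q,q'\to p.$$
\end{lem}

\begin{proof}
Let $q,q'$ lie in a ball around $p$ on which $\|DF_r-DF_p\|\le\epsilon$. The derivative of $t\mapsto (F-DF_p)(q+t(q'-q))\in X_0$ has norm at most $\epsilon|q'-q|_0$ on $[0,1]$. Apply the mean value inequality.
\end{proof}

\subsection{Cones, curves and graphs}

Fix an open set $U\subset B_1$ and constants $0<\theta\le1$ and $0\le\kappa<1$. The \emph{width} and the \emph{cone} at $p=(y,b)$ are
$$w(p)=\theta|y|^\kappa,\qquad C_p=\{(\Delta y,\Delta b)\in X_0:\ w(p)\|\Delta b\|_0<|\Delta y|\}.$$

\begin{defin}
A \emph{curve} is a continuous map $\gamma:[t_-,t_+]\to\R\times U$ which is $\Cuno$ as a map into $X_0$. It is \emph{almost horizontal} if $\gamma'(t)\in C_{\gamma(t)}$ for all $t$. The graph $\omega=\{(\hat\omega(b),b):b\in U\}$ of a function $\hat\omega:U\to(0,1)$ is \emph{almost vertical} if no almost horizontal curve contains two of its points.
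\end{defin}

By Lemma \ref{strict}, if $\gamma$ is a curve in $O$ and $F\circ\gamma$ takes values in $\R\times U$, then $F\circ\gamma$ is a curve, with derivative $DF_{\gamma(t)}\gamma'(t)$.

\begin{lem}\label{chords}
If $\omega$ is almost vertical, then $\hat\omega$ is continuous, and the chords $(\Delta y,\Delta b)$ of $\omega$ at any $p\in\omega$ satisfy
$$|\Delta y|\le (w(p)+o(1))\|\Delta b\|_0 .$$
\end{lem}

\begin{proof}
Take distinct $q,q'\in\omega$ over a ball contained in $U$. The segment joining them is not almost horizontal, so $|\Delta y|\le w(r)\|\Delta b\|_0$ for some point $r$ on it. Continuity follows from $w(r)\le1$. The estimate follows because $w(r)\to w(p)$ as $q,q'\to p$.
\end{proof}

\subsection{Invariant Manifold Theorem}

\begin{theo}\label{main}
Let $E,K\ge1$ and $\delta>0$ satisfy
\begin{equation}\label{small}
5EK\delta^{1-\kappa}\le\theta .
\end{equation}
Let $\partial_\pm$ be almost vertical graphs with $0<\hat\partial_-<\hat\partial_+<\delta$, and let $F$ be jump-out differentiable on a neighborhood of
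$$D=\{(y,b)\in\R\times U:\ \hat\partial_-(b)\le y\le\hat\partial_+(b)\}.$$
For $p=(y,b)\in D$ write $F(p)=(\tilde y,\tilde b)$ and $DF_p(\Delta y,\Delta b)=(\Delta\tilde y,\Delta\tilde b)$. Assume the following for all $p\in D$ and $(\Delta y,\Delta b)\in X_0$.
\begin{itemize}
\item[{\rm(H1)}] $\bigl|\Delta\tilde y-\frac{E_p}{y}\Delta y\bigr|\le K\|\Delta b\|_0$, where $|E_p|\ge1/E$.
\item[{\rm(H2)}] If $F(p)\in D$, then $\|\Delta\tilde b\|_0\le K\bigl(\tilde y^{-\kappa}|\Delta y|+\|\Delta b\|_0\bigr)$.
\item[{\rm(H3)}] (Topological hyperbolicity.) We have $\tilde b\in U$. Moreover $\tilde y\le\hat\partial_-(\tilde b)$ if $p\in\partial_+$, and $\tilde y\ge\hat\partial_+(\tilde b)$ if $p\in\partial_-$.
\end{itemize}
Then
$$W=\{p\in D:\ F^n(p)\in D\text{ for all }n\ge0\}$$
is the almost vertical graph of a $\Cuno$ function $\hat\omega:U\to\R$. The derivative of $\hat\omega$ is continuous even as a map into the dual of $(B_1,\|\cdot\|_0)$.
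\end{theo}

\begin{rem}
To obtain the theorem of \cite{MP}, take for $U$ the open set called $U_\delta$ there, and for $K$ the constant implicit in its $O$-terms. As in the original proof, $\delta$ is chosen after $\theta$. In \cite{MP} it is assumed in addition that $|E_p|\le E$, that the bound in (H2) holds on all of $D$, and that
\begin{equation}\label{extra}
y/\tilde y^\kappa\ge\xi,\qquad y^2/\tilde y^\kappa\le\eta,
\end{equation}
with $\xi$ large and $\eta$ small. None of these is used below.
\end{rem}

For the rest of the section we assume the hypotheses of Theorem \ref{main}. Given $p\in D$, we abbreviate $a=E_p/y$, $w=w(p)$ and $\tilde w=w(F(p))$. On $D$ we have $y<\delta<1$, so $w\le1$. Hence \eqref{small} and (H2) give
\begin{align}
|a|&\ge 5K/w,\label{big}\\
\tilde w\,\|\Delta\tilde b\|_0&\le K\bigl(|\Delta y|+\|\Delta b\|_0\bigr)\qquad\text{if }F(p)\in D.\label{bounded}
\end{align}

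\begin{lem}\label{cone}
Let $p\in D$ and $(\Delta y,\Delta b)\in C_p$. Then $|\Delta\tilde y|\ge4|\Delta y|>0$. If $F(p)\in D$, then also $(\Delta\tilde y,\Delta\tilde b)\in C_{F(p)}$.
\end{lem}

\begin{proof}
We have $\|\Delta b\|_0<|\Delta y|/w$. So (H1) and \eqref{big} give $|\Delta\tilde y|\ge4K|\Delta y|/w$, while \eqref{bounded} gives $\tilde w\|\Delta\tilde b\|_0\le2K|\Delta y|/w$.
\end{proof}

\subsection{The invariant graph}

We first check that the curves we are going to iterate cannot leave the strip and come back.

\begin{lem}\label{stay}
Let $\gamma(t)=(y(t),b(t))$ be a curve with both endpoints in $D$. Suppose that $y'$ never vanishes, and that $\gamma'(t)\in C_{\gamma(t)}$ whenever $\gamma(t)\in D$. Then $\gamma$ lies in $D$, and is therefore almost horizontal.
\end{lem}

\begin{proof}
Orient $\gamma$ so that $y'>0$, and consider the continuous functions $g_\pm(t)=y(t)-\hat\partial_\pm(b(t))$. If $g_\pm(t)=0$, then $\gamma(t)\in\partial_\pm\subset D$, and Lemma \ref{chords} gives
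$$\liminf_{h\to0}\frac{g_\pm(t+h)}{h}\ge y'(t)-w(\gamma(t))\|b'(t)\|_0>0.$$
So $g_\pm$ passes from negative to positive at each of its zeros. Since $g_-(t_-)\ge0$ and $g_+(t_+)\le0$, it follows that $g_-\ge0\ge g_+$ throughout.
\end{proof}

\begin{prop}\label{graph}
$W$ is the almost vertical graph of a function $\hat\omega:U\to(0,\delta)$.
\end{prop}

\begin{proof}
Suppose that an almost horizontal curve $\gamma$ joins two distinct points of $W$. By Lemma \ref{stay} it lies in $D$, so by (H3) $F\circ\gamma$ is a curve. Its endpoints are in $W$, and by Lemma \ref{cone} it satisfies the hypotheses of Lemma \ref{stay}. Thus $F\circ\gamma$ is again an almost horizontal curve joining two points of $W$. The coordinate $y$ is strictly monotone along both curves, so by Lemma \ref{cone} the difference between its values at the endpoints has grown by a factor of at least $4$. This can be repeated indefinitely, which is impossible because $0<y<\delta$ on $W$. Hence $W$ meets every almost horizontal curve at most once. In particular it has at most one point over each $b\in U$.

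It remains to find such a point. Call a compact interval $I\subset\R\times\{b\}$ \emph{$n$-crossing} if $F^k(I)\subset D$ for $0\le k\le n$, and $F^n$ sends one endpoint of $I$ to $\partial_-$ and the other to $\partial_+$. The fiber of $D$ over $b$ is $0$-crossing. If $I$ is $n$-crossing, then by (H3) $F^{n+1}|_I$ is a continuous path in $\R\times U$ from $\{y\le\hat\partial_-\}$ to $\{y\ge\hat\partial_+\}$. The interval between its last visit to the first set and its next visit to the second is $(n+1)$-crossing. We obtain a nested sequence of compact intervals, and any point of their intersection belongs to $W$.
\end{proof}

\subsection{Differentiability}\label{diff}

\begin{defin}
Let $p\in W$ and $\epsilon>0$. A functional $s\in B_0^*$ is an \emph{$\epsilon$-slope at $p$} if $\|s\|\le w(p)$ and the chords of $W$ at $p$ satisfy
$$|\Delta y-s(\Delta b)|\le(\epsilon\, w(p)+o(1))\|\Delta b\|_0 .$$
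\end{defin}

By Proposition \ref{graph} and Lemma \ref{chords}, $s=0$ is a $1$-slope at every point of $W$.

\begin{lem}\label{halving}
Let $p\in W$. If there is an $\epsilon$-slope at $F(p)$, then there is an $\epsilon/2$-slope at $p$.
\end{lem}

\begin{proof}
Let $\tilde s$ be an $\epsilon$-slope at $F(p)$, and consider the linear functional
$$\phi(\Delta y,\Delta b)=\Delta\tilde y-\tilde s(\Delta\tilde b)$$
on $X_0$. From (H1), \eqref{bounded} and $\|\tilde s\|\le\tilde w$ we get
$$|\phi(\Delta y,\Delta b)-a\Delta y|\le K|\Delta y|+2K\|\Delta b\|_0 .$$
By \eqref{big} we can therefore write
$$\phi(\Delta y,\Delta b)=A\,\bigl(\Delta y-s(\Delta b)\bigr),\qquad |A|\ge|a|-K\ge\frac{4K}{w},\qquad \|s\|\le\frac{2K}{|A|}\le w .$$

Now let $(\Delta y,\Delta b)=q'-q$ be a chord of $W$, with $q,q'\to p$. By Lemma \ref{chords}, $|\Delta y|\le(1+o(1))\|\Delta b\|_0$. The vector $F(q')-F(q)$ is a chord of $W$ whose endpoints tend to $F(p)$. By Lemma \ref{strict} it differs from $(\Delta\tilde y,\Delta\tilde b)$ by $o(\|\Delta b\|_0)$ in $X_0$. Applying the defining property of $\tilde s$ to this chord, and then \eqref{bounded}, we find
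$$|\phi(\Delta y,\Delta b)|\le\epsilon\,\tilde w\|\Delta\tilde b\|_0+o(\|\Delta b\|_0)\le(2K\epsilon+o(1))\|\Delta b\|_0 .$$
Division by $|A|\ge4K/w$ shows that $s$ is an $\epsilon/2$-slope at $p$.
\end{proof}

The last step is the familiar passage from strict differentiability to $\Cuno$. Let $\|\cdot\|_*$ be the norm of the dual of $(B_1,\|\cdot\|_0)$. This dual is complete, and $\|\cdot\|_*$ dominates the dual norm of $(B_1,\|\cdot\|_1)$.

\begin{prop}\label{smooth}
The function $\hat\omega$ is Fr\'echet differentiable, and $b\mapsto D\hat\omega_b$ is continuous for $\|\cdot\|_*$.
\end{prop}

\begin{proof}
Since $F(W)\subset W$, Lemma \ref{halving} and induction give a $2^{-n}$-slope at every point of $W$, for every $n$. Fix $b\in U$ and put $\epsilon_n=2^{1-n}$. As $w\le1$ and $\hat\omega$ is continuous, there are $s_n\in B_0^*$ and open balls $V_n\subset U$ centered at $b$ such that
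\begin{equation}\label{affine}
|\hat\omega(b'')-\hat\omega(b')-s_n(b''-b')|\le\epsilon_n\|b''-b'\|_0\qquad\text{for all }b',b''\in V_n .
\end{equation}
Comparing two of these inequalities on $V_n\cap V_m$ gives $\|s_n-s_m\|_*\le\epsilon_n+\epsilon_m$. So $s_n$ converges for $\|\cdot\|_*$. By \eqref{affine} with $b'=b$, and because $\|\cdot\|_0\le\|\cdot\|_1$, the limit is the Fr\'echet derivative of $\hat\omega$ at $b$.

Thus $\hat\omega$ is differentiable everywhere. Now \eqref{affine} implies $\|D\hat\omega_{b'}-s_n\|_*\le\epsilon_n$ for every $b'\in V_n$. Hence $\|D\hat\omega_{b'}-D\hat\omega_b\|_*\le2\epsilon_n$ on $V_n$.
\end{proof}

Propositions \ref{graph} and \ref{smooth} prove Theorem \ref{main}.

\section{Appendix: the two conventions}

This section is not needed for the proof. Both conventions enter \cite{MP} in the lemma stating that $F$ maps almost horizontal curves to almost horizontal curves. There the image has to be continuous in $B_1$, and the part of the curve inside the strip has to be connected.

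The convention on curves changes nothing when $U$ is convex, as it is for Cherry maps. Indeed, suppose that an almost horizontal curve, not necessarily over $U$, joins two points $(y_0,b_0)$ and $(y_1,b_1)$ of $(0,1)\times U$, with $y_0<y_1$. Then $\|b_1-b_0\|_0<\int_{y_0}^{y_1}dy/(\theta y^\kappa)$. Running through the segment $[b_0,b_1]$ at a speed proportional to $y^{-\kappa}$ gives an almost horizontal curve over $U$ with the same endpoints.

To see that neither convention can be dropped in general, we use one model. Write $b=(x,z)$ with $x\in\R$ and $\|b\|_i=|x|+\|z\|_i$. Let $V$ be an open set of values of $z$, let $U=\{x>x_0\}\times V$ and $\kappa=1/2$, and put
$$\hat\partial_\pm(b)=e^{-x}\bigl(1\pm\tfrac12e^{-3x}\bigr),\qquad
F(y,x,z)=\Bigl(1-e^xy+e^{-3x}\bigl(1+\tfrac14g(z)\bigr),\ 3x,\ S(z)\Bigr).$$
Here $S:V\to V$ is affine and does not expand $\|\cdot\|_0$. The function $g:V\to[-1,1]$ is differentiable, and $Dg$ is continuous and bounded by $1$ in the norm dual to $\|\cdot\|_0$.

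For any $\theta$ and for large $x_0$, the hypotheses of \cite{MP} hold as literally stated:
\begin{itemize}
\item On $D$ we have $\frac14\le e^{3x}\tilde y\le\frac74$, with $e^{3x}\tilde y\le\frac34$ on $\partial_+$ and $e^{3x}\tilde y\ge\frac54$ on $\partial_-$. This gives (H3) over every set $\{x>x_1\}$ with $x_1\ge x_0$.
\item The bounds in (H1) and (H2) hold on all of $D$, with $E_p=-e^xy$, $E=2$ and $K=3$.
\item The two ratios in \eqref{extra} are comparable to $e^{x/2}$ and $e^{-x/2}$.
\item Along $\partial_\pm$ we have $|dy/dx|\le2y<\theta\sqrt y$. So these graphs are almost vertical even for curves that leave $\R\times U$.
\end{itemize}
If $W$ is the graph of $\hat\omega$, its invariance reads
\begin{equation}\label{inv}
\hat\omega(x,z)=e^{-x}\bigl(1-\hat\omega(3x,S(z))\bigr)+e^{-4x}\bigl(1+\tfrac14g(z)\bigr).
\end{equation}
In both examples below the conclusion fails at every large $x$, so decreasing $\delta$ does not help.

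\begin{exam}[$F$ is not continuous, $U$ is convex]
Let $z=(u,v)$ range over $V=L^\infty[0,1]\times L^\infty[0,1]$, with
$$\|z\|_0=\|u\|_{L^1}+\|v\|_{L^1},\qquad \|z\|_1=\|u\|_{L^1}+\|v\|_{L^\infty}.$$
Put $S(u,v)=(0,u)$ and $g(u,v)=G(v)$, where $G(v)=\int_0^1\sin v$. Two applications of \eqref{inv} give
$$\hat\omega(x,u,0)=\hat\omega(x,0,0)-\tfrac14e^{-13x}G(u).$$
As is well known, $G$ is not Fr\'echet differentiable at $0$ for the $L^1$ norm: its directional derivative is $u\mapsto\int_0^1u$, whereas $G(\pi\mathbf 1_{[0,t]})=0$ for all $t$. So $\hat\omega$ is not $\Cuno$.
\end{exam}

\begin{exam}[Curves may leave $\R\times U$]
Let $V=\R\setminus\{0\}$, $S\equiv1$ and $g=\operatorname{sign}$. Now $F$ is smooth, and \eqref{inv} gives $\hat\omega(x,t)-\hat\omega(x,-t)=\frac12e^{-4x}$ for all $t>0$. For small $t$, the segment joining these two points of $W$ is tangent to the cones. So $W$ is not almost vertical if this segment is admitted as a curve.
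\end{exam}

\end{document}
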